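# Flips from $n$-folds with complete intersection singularities whose fibers have the least possible dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kachi classified the flipping contractions from 4-folds with isolated terminal complete intersection singularities. We treat this problem in every dimension. Let $F$ be a fiber of a flipping contraction from an $n$-fold $X$ with complete intersection singularities, of the least dimension allowed by the Ionescu–Wiśniewski inequality. Under bounds on the singularities, we prove that $F$ is a projective space, and we find the equations of $X$ and of its flip near $F$. If the singularities are isolated, $X$ is either the standard flipping neighborhood times a manifold, or a hypersurface $x_1y_1+\dots+x_dy_d+f(t)=0$ in such a product.

### Contents

- §0. Introduction.
- §1. $\widetilde F_0\simeq\mathbb P^d$.
- §2. Discs with a line attached.
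- §3. $\dim F^+=e-1$.
- §4. Smoothness at a general point of the flipped fiber.
- §5. $\mathcal U\simeq\mathbb P^{d-1}\times\widetilde B$.
- §6. The equations of $X$ and of its flip.

The ground field is $\mathbb C$.

## §0. Introduction.

Flips exist in every dimension [BCHM], but their structure is known in few cases. The basic results in dimension 4 are the following.

**0.1. Theorem** (Kawamata [Kaw1]). *For a flipping contraction from a smooth 4-fold, each connected component of the exceptional locus is $\mathbb P^2$, with normal bundle $\mathcal O(-1)^{\oplus2}$.*

**0.2. Theorem** (Kachi [Kac1], [Kac2]). *Let $g:X\to Y$ be a flipping contraction from a 4-fold with isolated terminal complete intersection singularities. Let $E$ be a connected component of $\operatorname{Exc}g$ which meets $\operatorname{Sing}X$. Then $E\simeq\mathbb P^2$ and $N_{E/X}\simeq\mathcal O\oplus\mathcal O(-2)$. There is exactly one singular point on $E$, of the form $x_1x_3+x_2x_4+x_5^m=0$. The flip is smooth along the flipped curve.*

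In [Kac1] it is assumed that $|-2K_Y|$ has a member with rational singularities. This assumption is removed in [Kac2]. Takagi [Ta] obtained results for Gorenstein terminal 4-folds, and [ABW] treats smooth varieties with an exceptional locus of codimension 2 and large index.

These works rest on a base point free theorem (see [AW]) which does not reach exceptional loci of higher codimension. There, for smooth $X$ and fibers of the least dimension, the general fiber is known to be *normalized* by projective spaces [CMS], [HN]. Höring and Novelli [HN] raise the question whether it is normal.

We extend Theorem 0.2 to every codimension. We also allow the exceptional locus to have an image of positive dimension, and the singularities to be non-isolated.

**0.3. Notation–Assumption.** Let $g:X\to Y$ be a projective birational morphism of normal varieties of dimension $n$. Put $E=\operatorname{Exc}g$, fix $Q\in g(E)$, and let $F$ be the reduced fiber over $Q$. We freely replace $Y$ by an affine neighborhood of $Q$, so every component of $E$ meets $F$.

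Assume that $e:=\operatorname{codim}E\ge2$, and that $K_X+lL$ is numerically $g$-trivial for a $g$-ample line bundle $L$ and an integer $l\ge1$. For any Gorenstein flipping contraction one may take $L=-K_X$ and $l=1$. Put
$$d:=e+l-1,\qquad b:=n-d-e.$$
For smooth $X$ the Ionescu–Wiśniewski inequality [Io], [W] gives $\dim F\ge d$. We assume
$$\dim F\le d.$$

We write $A_X(D)$ for the log discrepancy of a divisor $D$ over $X$, and $\operatorname{mld}$ for the minimal log discrepancy.

**0.4. Assumption A.**

(A-1) $X$ has canonical local complete intersection singularities.

(A-2) One of the following holds.

- (a) $\operatorname{Sing}X$ is finite, and every $P\in F\cap\operatorname{Sing}X$ satisfies $\operatorname{mld}_PX\ge n-d$ and $\operatorname{emb.codim}(X,P)<d$.
- (b) $A_X(D)\ge n-d+2$ for every divisor $D$ with center in $F\cap\operatorname{Sing}X$.

For complete intersections, inversion of adjunction [EM] gives
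$$\operatorname{mld}_PX\le n-\operatorname{emb.codim}(X,P).\tag{0.4.1}$$
So the last condition in (a) excludes only one boundary case.

**0.5. The standard flip** (cf. [Re]). Let $\mathbb C^*$ act on $x=(x_0,\dots,x_d)$ with weight $1$ and on $y=(y_1,\dots,y_e)$ with weight $-1$. Put
$$S=\{x\ne0\}/\mathbb C^*,\qquad S^+=\{y\ne0\}/\mathbb C^*.$$
These are the total spaces of $\mathcal O_{\mathbb P^d}(-1)^{\oplus e}$ and $\mathcal O_{\mathbb P^{e-1}}(-1)^{\oplus(d+1)}$.

**0.6. Main Theorem.** *Under 0.3 and 0.4, $F\simeq\mathbb P^d$. The analytic germ of $X$ along $F$ is isomorphic to the germ along $\mathbb P^d\times\{0\}$ of a complete intersection*
$$\{G_1=\dots=G_r=0\}\subset S\times\mathbb C^{b+r}_t .$$
*Here the $G_i$ are convergent power series in $t$ and the products $x_jy_k$, and the series $f_i(t)=G_i|_{y=0}$ form a regular sequence in $(t)^2$. The flip $X^+$ is given by the same equations in $S^+\times\mathbb C^{b+r}$. Moreover:*

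1. *If $X$ is smooth along $F$, then $r=0$.*
2. *If $F\cap\operatorname{Sing}X$ is finite and nonempty, then $l=r=1$, $e=d$, and the equation can be taken to be*
$$x_1y_1+\dots+x_dy_d+f(t_0,\dots,t_b)=0 .$$
*Thus $F$ contains exactly one singular point of $X$, and $X^+$ is smooth over a neighborhood of $Q$.*

The case $L=-K_X$, $b=0$ is the direct analogue of Theorems 0.1 and 0.2.

**0.7. Corollary.** *Let $g$ be a flipping contraction from an $n$-fold $X$ with $\dim\operatorname{Exc}g\le n/2$. Assume that $X$ has isolated complete intersection singularities, each with $\operatorname{mld}\ge n/2$ and embedding codimension $<n/2$. Then $n=2d$, and each connected component of $\operatorname{Exc}g$ is $\mathbb P^d$. Near it,*
$$X\simeq\{x_1y_1+\dots+x_dy_d+t^m=0\}\subset S\times\mathbb C$$
*for a unique $m\ge1$.*

**0.8. Remark.** For $n=4$ the hypothesis of 0.7 says that the singularities are terminal hypersurface points, and $m$ is Kachi's width. The remaining terminal complete intersections, those of embedding codimension 2, are excluded by Theorem 0.2, and we do not reprove that. We do not know whether (A-2) can be dropped for isolated singularities in higher dimension.

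The proof uses Shokurov's bound $\operatorname{mld}\le\dim$, established in a recent preprint of Landi [La]. The idea of bounding flipped loci by discrepancies is Shokurov's [Sh].

The plan is as follows. In §1 we collect known facts on rational curves in $F$, as in [Kac1, §1] and [HN]. In §2 we attach a line of $F$ to a small disc and study the deformations of the resulting curve. In §3 we find a component of $F$ for which these deformations become discs through a general point of the flipped fiber. In §4 we average their velocities and obtain a vector field. It shows that a cyclic cover of $X^+$ is smooth at that point.

In §5 we compare the spaces of discs on the two sides of the flip. This determines the scheme structure of the space of lines, which is non-reduced when $m>1$. The equations follow in §6.

## §1. $\widetilde F_0\simeq\mathbb P^d$.

After shrinking $Y$, all fibers of $g$ have dimension $\le d$, and $K_X\sim-lL$ by the base point free theorem. In case (a) we also arrange $\operatorname{Sing}X\subset F$. Put
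$$R=\bigoplus_{k\in\mathbb Z}R_k,\qquad R_k=H^0(X,L^k).$$
A *line* is a map $\mathbb P^1\to X$ of $L$-degree 1, up to reparametrization. All complete curves lie in $E$, since $Y$ is affine.

**1.1. Theorem** (Mori, Kollár; [Kol, I.2.15, II.1.3]). *Let $Z$ have complete intersection singularities. Let $f:C\to Z$ be a stable map of genus $0$ with $k$ marked points, and suppose that no node and no component of $C$ is mapped into $\operatorname{Sing}Z$. Put $\chi=\dim Z-3+k-K_Z\cdot C$. Then the deformation space of $f$ is defined by $N-\chi$ equations in a smooth germ of some dimension $N$. In particular, if its dimension is at most $\chi$, it is a complete intersection of dimension $\chi$.*

The point is that $\operatorname{Ext}^i(f^*\Omega_Z,\mathcal O_C)$ vanishes for $i\ge2$. The statement concerns formal deformations, so it also holds for analytic $Z$.

**1.2. Lemma.** *Let $p\in E$ be a smooth point of $X$. The lines with a marked point at $p$ form a nonempty family of dimension $d-1$. The fiber of $g$ through $p$ has dimension $d$ at $p$.*

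*Proof.* By [Kaw2] there is a rational curve through $p$. Take one of least $L$-degree $k$. Its deformations stay in $E$. By 1.1, those with a marked point at $p$ form a family of dimension at least $e+lk-2$. This family is proper because $k$ is minimal. By bend-and-break, it sweeps out a subvariety of the fiber whose dimension is one more than its own. Hence $e+lk-1\le d=e+l-1$. So $k=1$ and equality holds throughout. ∎

**1.3. Proposition.** *Let $F_0$ be a component of $F$ not contained in $\operatorname{Sing}X$. Its normalization is $\nu:\mathbb P^d\to F_0$, and $\nu^*L=\mathcal O(1)$.*

*Proof.* By 1.2, $\dim F_0=d$, and the normalization carries a $(2d-2)$-dimensional family of rational curves of minimal degree. A normal projective $d$-fold with such a family is $\mathbb P^d$, and the curves are its lines ([CMS]; see [HN, Theorem 2.1]). ∎

**1.4. Notation.** Fix such an $F_0$ and a general point $o\in F_0$. Take a coordinate neighborhood $\Omega\subset\mathbb C^n$ of $o=0$ in $X$, with coordinates $(u,u')\in\mathbb C^d\times\mathbb C^{n-d}$ such that $F\cap\Omega=\{u'=0\}$.

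Let $\mathcal U$ be the space of lines with a marked point in $\Omega$, with its natural scheme structure. Let $\operatorname{ev}:\mathcal U\to\Omega$ be the evaluation. Its reduced fiber over $o$ is the set $\Pi\simeq\mathbb P^{d-1}$ of lines of $\mathbb P^d$ through $o$. We regard $\mathcal U$ as a germ along $\Pi$.

By 1.2, $\dim\mathcal U\le(n-e)+(d-1)=n+l-2$. So by 1.1, $\mathcal U$ is a local complete intersection of this dimension. The derivative of $u$ at the marked point defines a morphism
$$\kappa:\mathcal U\to\mathbb P^{d-1}.$$
It is an isomorphism on $\Pi$, and $\kappa^*\mathcal O(1)$ is the cotangent line at the marked point.

## §2. Discs with a line attached.

**2.1. Construction.** Take a small general $\eta\in\mathbb C^n$. Then the disc $\gamma(z)=z\eta$, $|z|\le2$, lies in $\Omega$ and meets $E$ only at $z=0$. Glue
$$(X\times\{|z|<1\})\cup(\Omega\times\{|z|<2\})\quad\text{and}\quad\mathbb C^n\times\{1<|z|\le\infty\}$$
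over $1<|z|<2$ by $(p,z)\mapsto(p-z\eta,z)$. The result is a Hausdorff complex space over $\mathbb P^1$.

A section of it is a map $f:\{|z|<2\}\to X$ which on the annulus takes values in $\Omega$ and has the form
$$f(z)=z\eta+c_0+c_1z^{-1}+c_2z^{-2}+\cdots .$$
The section $\gamma$ has trivial normal bundle, and its deformations are the sections $\gamma+c_0$.

Attach a line $\ell\in\Pi$ to $\gamma$ at $z=0$. Let $M$ be the germ, along this copy of $\Pi$, of the space of stable maps of genus 0. Locally on $M$, the domain curve is
$$\{(z-z_0)s=\varepsilon\}\subset\mathbb P^1_z\times\mathbb P^1_s ,$$
where $z_0$ and $\varepsilon$ are functions on $M$. The subspace $\partial M=\{\varepsilon=0\}$ parametrizes a section with a line attached at $z_0$. Thus, with $\Delta$ a small disc,
$$\partial M=\Delta_{z_0}\times\mathcal U,\qquad c_0=\operatorname{ev}-z_0\eta,\qquad c_j=0\quad(j>0)\quad\text{on }\partial M.\tag{2.1.1}$$
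Put $\operatorname{res}=u(c_1):M\to\mathbb C^d$. Let $\pi:\mathbb C^n\to\mathbb C^{n+l-d}$ be a general linear map.

**2.2. Lemma.** *$M$ is a local complete intersection of dimension $n+l$, and $\varepsilon$ is not a zero divisor. The map $(\operatorname{res},\pi c_0)$ lifts to a finite flat morphism*
$$\Phi:M\to\operatorname{Bl}_0\mathbb C^d\times\mathbb C^{n+l-d}.$$
*The inverse image of the exceptional divisor is $\partial M$, and on it the map to $\mathbb P^{d-1}$ is $\kappa$.*

*Proof.* We have $\dim\partial M=n+l-1$, so $\dim M\le n+l$. This is the number $\chi$ of 1.1, which proves the first sentence.

Near the node, write $f=\alpha(z)+\sum_{j\ge1}\beta_js^j$. Then $\operatorname{res}=\varepsilon\,u(\beta_1)$, and $u(\beta_1)$ is nowhere zero. This gives the lift and the last sentence.

The map $(z_0,p)\mapsto p-z_0\eta$ is finite on the germ of $\Delta\times E$, whose dimension is at most $n-e+1=n+l-d$. Hence the zero set of $(\operatorname{res},\pi c_0)$ is $\Pi$, and $\Phi$ is finite. It is flat because $M$ is Cohen–Macaulay and the target is smooth of the same dimension. ∎

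Letting $\eta$ vary gives a space $M'$ of dimension $2n+l$. The statements of this section hold for $M'$ as well, with $\eta$ added to $\Phi$.

The line bundle $f^*L(-\{s=\infty\})$ has degree 0 on the attached line. So, locally on $M$, it is trivial over $|z|<2$. Choose there a section $\lambda$ of $f^*L$ whose zero scheme is $\{s=\infty\}$. Note that a holomorphic function on this part of the universal curve is a function of $(f,z)$.

**2.3. Lemma.** *Let $\sigma\in R_{-k}$ with $k>0$. Then $f^*\sigma\cdot\lambda^k$ is divisible by $(z-z_0)^k$. In particular $\sigma$ vanishes to order at least $k$ along $F_0$.*

*Proof.* Where $\varepsilon\ne0$, the point $s=\infty$ is the point $z=z_0$, so divisibility is clear. The remainder in the Weierstrass division therefore vanishes, since $\varepsilon$ is not a zero divisor. At a point of $\Pi$ we find that $\sigma\circ\gamma$ has order at least $k$. As $o$ and $\eta$ are general, the last assertion follows. ∎

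## §3. $\dim F^+=e-1$.

**3.1. Theorem** (Landi [La]). *If $V$ has canonical singularities, then $\operatorname{mld}_pV\le\dim V$ for every closed point $p$.*

At a general closed point of a subvariety $Z$, the mld is the mld at the generic point of $Z$ plus $\dim Z$ [Am]. So every proper subvariety $Z\subset V$ is the center of a divisor with log discrepancy at most $\operatorname{codim}Z$.

**3.2. A cyclic cover of the flip.** By [BCHM] the flip
$$X^+=\operatorname{Proj}\bigoplus_{k\ge0}R_{-k}$$
exists. Let $F^+$ be its fiber over $Q$. Choose $a>0$ such that $R_{-a}$ generates $\bigoplus_{k\ge0}R_{-ka}$. Take a general $\sigma\in R_{-a}$ and put
$$V=\operatorname{Spec}R/(\sigma-1).$$
This is a normal $\mu_a$-cover of $\{\sigma\ne0\}\subset X^+$, étale in codimension 1.

Let $E_V\subset V$ be the zero set of $R_{>0}$; it is the inverse image of $g(E)$. Its complement $V^\circ$ is étale over $X\setminus E$. On $V^\circ$ the bundle $L$ has a tautological generator $\rho$ with $\rho^{-a}=\sigma$. An element $H\in R_k$ is the function $H/\rho^k$, and $\rho^{-l}$ generates $K_V$.

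Let $v$ be a divisorial valuation over $V$ whose center lies over $Q$. It restricts to $q\cdot\operatorname{ord}_D$ on $\mathbb C(X)$, where $q\ge1$ and $D$ has center in $F$. Let $w$ be a local generator of $L$ at that center, divided by $\rho$. Then $w^a$ is a local equation of $\{\sigma=0\}$, and $\sigma$ vanishes on $E$. Comparing the generators of $K_X$ and $K_V$ gives
$$A_V(v)=q\,A_X(D)+l\,v(w),\qquad v(w)=\frac qa\operatorname{ord}_D\sigma\in\mathbb Z_{>0}.\tag{3.2.1}$$
We have $A_X(D)\ge n-d$. This is (A-2) if the center lies in $\operatorname{Sing}X$, and it follows from $\dim F\le d$ otherwise. Therefore
$$A_V(v)\ge n-d+l=n-e+1.\tag{3.2.2}$$

**3.3. Proposition.** *We have $\dim F^+=e-1$. There is a component $F_0$ of $F$, not contained in $\operatorname{Sing}X$, such that:*

1. *$\sigma$ vanishes to order exactly $a$ along $F_0$;*
2. *the exceptional divisor $D_0$ of the blow-up of the generic point of $F_0$ dominates an $(e-1)$-dimensional component $F_0^+$ of $F^+$.*

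*Proof.* Let $F_0^+$ be a component of $F^+$ of maximal dimension $k$. After shrinking $Y$, $k+1$ general elements of $R_{-a}$ have no common zero on $X^+$. Their common zero set on $X$ is then $E$. Hence $k\ge e-1$.

By 3.1 there is a $v$ whose center dominates $F_0^+$ and which satisfies $A_V(v)\le n-k$. By (3.2.1) and (3.2.2),
$$k=e-1,\qquad q=1,\qquad\operatorname{ord}_D\sigma=a,\qquad A_X(D)=n-d.$$
If the center of $D$ is not contained in $\operatorname{Sing}X$, it is a $d$-dimensional component $F_0$ of $F$. Then $D=D_0$, and we are done.

Otherwise we are in case (a), and the center is a singular point $P$. Take a component $F_0\ni P$ and a point $p\in\nu^{-1}(P)$. Let $\mathcal B$ be the normalized blow-up of $X\times\mathbb P^d$ along the graph of $\nu$. Let $\mathcal D$ be its exceptional Cartier divisor, with local equation $\epsilon$.

At a singular point of embedding codimension $c$, the graph is defined by $n+c$ equations. So the fibers of $\mathcal B$ there have dimension at most $n+c-1<n+d-1=\dim\mathcal D$. Hence $\mathcal D$ is a prime divisor, namely the closure of its part over the smooth locus of $X$. The order of a section along $\mathcal D$ equals its order along $F_0$.

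The strict transform of $X\times\{p\}$ in the blow-up is $\operatorname{Bl}_PX$. Extend $\operatorname{ord}_D$ to a subvariety of $\mathcal B$ which is finite and surjective over it. The center $Z$ of this extension lies in $\mathcal D$, and $\epsilon$ has value $\operatorname{ord}_D\mathfrak m_P\ge1$. Using 2.3, we get
$$a=\operatorname{ord}_D\sigma\ \ge\ \operatorname{ord}_{F_0}\sigma\cdot\operatorname{ord}_D\mathfrak m_P\ \ge\ a.$$
This proves (1). It also shows that $\sigma/\epsilon^a$ is a unit at the generic point of $Z$.

By 2.3, all the functions $\sigma'/\sigma$ with $\sigma'\in R_{-a}$ are regular there. So $\mathcal B\dashrightarrow X^+$ is a morphism at the generic point of $Z$, and it maps $Z$ dominantly to $F_0^+$. It maps the irreducible divisor $\mathcal D\supset Z$ into $F^+$. Hence $\mathcal D$ dominates $F_0^+$. On both $\mathcal D$ and $D_0$, the map is given by the ratios of the initial forms of $R_{-a}$ along $F_0$. This proves (2). ∎

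We shall use Grothendieck's connectedness theorem [SGA2, XIII.2.1] in the following form. If a set is defined by $k$ equations in an irreducible $n$-dimensional germ, and its branches are divided into two nonempty groups, then the two groups meet in dimension at least $n-k-1$.

**3.4. Corollary.** *We have $\dim g(E)=b$. The set $F$ is defined in $X$ by $n-d$ equations, and every component of $F$ is as in 1.3.*

*Proof.* We have $\dim(F\cap\operatorname{Sing}X)\le d-2$. This is clear in case (a), and follows from 3.1 in case (b). The same bound then holds for the nearby fibers.

By the proof of 3.3, $E$ is defined by $e$ equations. Let $E'$ be the union of those components of $E$ which are not contained in $\operatorname{Sing}X$. It contains $F_0$, and $\dim g(E')=b$ by 1.2. So $E'\cap\operatorname{Sing}X$ has codimension at least 2 in $E'$. By the connectedness theorem, $E'$ is disjoint from the other components of $E$. Since $F$ is connected, $E=E'$. Finally, $b$ functions on $Y$ cut out $Q$ in $g(E)$. ∎

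## §4. Smoothness at a general point of the flipped fiber.

From now on $F_0$ is the component found in 3.3. Let $F_V\subset V$ be the inverse image of $F_0^+$. As $o$ and $\eta$ are general and $\eta$ is small, $\sigma\circ\gamma$ vanishes only at $z=0$, and to order $a$. Hence $\gamma$ lifts to a disc $\tilde\gamma$ in $V$. By 3.3 (2), $\xi:=\tilde\gamma(0)$ is a general point of $F_V$.

**4.1. Lemma.** *Every $f\in M'$ determines a disc $\tilde f$ in $V$, which depends holomorphically on $f$ and equals $\tilde\gamma$ for $f\in\Pi$. For a suitable choice of $\lambda$,*
$$H\circ\tilde f=(z-z_0)^k\,f^*H/\lambda^k\qquad(H\in R_k).\tag{4.1.1}$$
*Moreover, $\tilde f(z)\in E_V$ if and only if $\varepsilon=0$ and $z=z_0$.*

*Proof.* By 2.3, $f^*\sigma\cdot\lambda^a$ is $(z-z_0)^a$ times a function. That function is a unit on $|z|\le3/2$, since this is so for $f\in\Pi$. Absorb an $a$-th root of it into $\lambda$, choosing the root compatibly with $\tilde\gamma$. Then set $\rho=\lambda/(z-z_0)$, which does not depend on the local choices.

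The right-hand side of (4.1.1) is holomorphic. For $k\ge0$ this holds because $z-z_0$ vanishes on $\{s=\infty\}$, and for $k<0$ it is 2.3. So (4.1.1) defines $\tilde f$. The last assertion is read off from the formula. ∎

**4.2. Proposition.** *$V$ is smooth at $\xi$.*

*Proof.* **Step 1: a finite cover of $(V,\xi)$.** Let $M'\to W'$ be the Stein factorization of the proper map $(\operatorname{res},\pi c_0,\eta):M'\to\mathbb C^{2n+l}$. By 2.2, $W'$ is a germ of pure dimension $2n+l$. The family of discs $\tilde f$ descends to $W'$.

If $\tilde f(0)=\xi$, then $\varepsilon=z_0=0$ and $c_0\in F$. By 3.3 (2), the map $(c_0,\eta)\mapsto\tilde f(0)$ from $F\times\mathbb C^n$ to $F_V$ is a submersion at our general point. So the fiber over $\xi$ of
$$W'\to V,\qquad f\mapsto\tilde f(0),$$
has dimension at most $d+n-(e-1)=n+l$.

Cut $W'$ by $n+l$ functions which isolate the origin in this fiber, and normalize a component. We obtain a normal germ $Z\to W'$ such that $Z\to(V,\xi)$ is finite and surjective. Let $\delta\ge1$ be its degree and $\operatorname{Tr}:\mathcal O_Z\to\mathcal O_{V,\xi}$ its trace.

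**Step 2: a function of order one along $\tilde\gamma$.** For $k\gg0$ choose $H_k\in R_k$ and $H_{k+1}\in R_{k+1}$ which do not vanish at $o$. We may assume that they have no zeros on $\Omega$.

Let $\zeta(f)$ be the mean of the $k$ zeros of $H_k\circ\tilde f$. This is a holomorphic function on $W'$. By (4.1.1) the zeros are $z_0+\varepsilon/s_i$, where the $s_i\in\mathbb P^1$ are the zeros of $f^*H_k$. These stay away from $s=0$, so
$$\zeta=z_0+O(\varepsilon).$$
Put $\varphi=\operatorname{Tr}\zeta$. By 4.1, $\varphi$ vanishes on $E_V$.

*Claim.* $\varphi(\tilde\gamma(\tau))=-\delta\tau+o(\tau)$ as $\tau\to0$.

Take a sequence $\tau\to0$ with $\tau\ne0$, and points of $Z$ over $\tilde\gamma(\tau)$. Represent these points by maps $f\in M'$. We may assume that they converge to some $\gamma\cup\ell\in\Pi$.

The point $z=0$ of the domain of $f$ has $s=-\varepsilon/z_0$, and it is mapped to $\gamma(\tau)$, which tends to $o$. The only point of $\ell$ mapped to $o$ is $s=0$. Hence $\varepsilon/z_0\to0$.

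For $j=k,k+1$, let $h_j\ne0$ be the value of $H_j/\lambda^j$ at the node of $\gamma\cup\ell$. Evaluating $H_j$ at $\tilde f(0)=\tilde\gamma(\tau)$ by (4.1.1) gives
$$(-z_0)^j(h_j+o(1))=\tau^j(h_j+o(1)).$$
Dividing one equation by the other, we get $z_0/\tau\to-1$. Therefore $\zeta(f)/\tau\to-1$, and the Claim follows.

**Step 3: a vector field.** For $h\in\mathcal O_{V,\xi}$ define
$$\theta(h)=\operatorname{Tr}\Big(\frac{\partial}{\partial z}(h\circ\tilde f)\Big|_{z=0}\Big).$$
This is a derivation, since $\operatorname{Tr}$ is $\mathcal O_{V,\xi}$-linear. By the Claim,
$$\theta(\varphi)(\xi)=\delta\,(\varphi\circ\tilde\gamma)'(0)=-\delta^2\ne0.$$
As in Zariski's lemma [Z], we integrate $\theta$. Its flow moves $\xi$ off $\{\varphi=0\}\supset E_V$. So $(V,\xi)$ is analytically isomorphic to $(V,\xi')$ for some $\xi'\in V^\circ$.

In case (a), $V^\circ$ is smooth, and we are done. In case (b), $(V,\xi')$ is a complete intersection. Also $\operatorname{mld}_\xi V\ge n$ by (3.2.2), since $\xi$ is general in $F_V$. So $(V,\xi)$ is smooth by (0.4.1). ∎

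## §5. $\mathcal U\simeq\mathbb P^{d-1}\times\widetilde B$.

The aim of this section is the following.

**5.1. Theorem.** *The map $(\kappa,\operatorname{ev})$ is an isomorphism from $\mathcal U$ onto $\mathbb P^{d-1}\times\widetilde B$, for a closed subspace $\widetilde B\subset(\Omega,o)$.*

**5.2. Discs in $V$.** Repeat Construction 2.1 with $(V,\tilde\gamma)$ in place of $(X,\gamma)$, using the local isomorphism $V^\circ\to X$ over the annulus. By 4.2 the glued space is smooth along the section $\tilde\gamma$. Let $\mathcal N^+$ be the normal bundle of this section. Away from $z=0$ it agrees with the trivial normal bundle of $\gamma$.

The generator $\rho^{-l}$ of $K_V$ vanishes to order $l$ along $\gamma$ as a section of $K_X$. So $\deg\mathcal N^+=l$. Varying $\eta$ in 4.1 shows that the vector fields $z\cdot\mathbb C^n$ along $\gamma$ lift to $V$. So $\mathcal O(-1)^{\oplus n}\subset\mathcal N^+$, and $H^1(\mathcal N^+)=0$.

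Hence the germ $W$ of the space of sections at $\tilde\gamma$ is smooth of dimension $n+l$. It is embedded by finitely many of the Laurent coefficients $c_j$.

The morphism $M\to W$, $f\mapsto\tilde f$, has the compact fiber $\Pi$ over $\tilde\gamma$, so it is proper. It is an open immersion on $M\setminus\partial M$, because $V^\circ\to X$ is étale. Hence it is surjective, and it is an isomorphism over $\{\operatorname{res}\ne0\}$. In particular $(\operatorname{res},\pi c_0):W\to\mathbb C^{n+l}$ is finite and flat. We obtain a morphism
$$M\longrightarrow W\times_{\mathbb C^d}\operatorname{Bl}_0\mathbb C^d\tag{5.2.1}$$
of finite flat covers of $\operatorname{Bl}_0\mathbb C^d\times\mathbb C^{n+l-d}$.

On structure sheaves, (5.2.1) is a map from a trivial bundle to $\Phi_*\mathcal O_M$, and it is an isomorphism off the exceptional divisor. Let $\mu\ge0$ be the order of its determinant along that divisor. Put $\mathcal A=\Phi_*\mathcal O_M|_{\mathbb P^{d-1}\times\{0\}}$. Then
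$$\det\mathcal A=\mathcal O_{\mathbb P^{d-1}}(-\mu).\tag{5.2.2}$$
We shall prove that $\mu=0$.

**5.3. The blow-up of $F_V$.** We work near a dense open subset of $F_V$ along which both $V$ and $F_V$ are smooth. Let $\overline V$ be the blow-up of $F_V$, with exceptional divisor $D^+$. By 3.3 and (3.2.1), a divisor over $V$ lying over $D_0$ has log discrepancy $n-e+1=\operatorname{codim}F_V$. So these divisors are the components of $D^+$.

An element $H\in R_k$, $k\ge0$, therefore has order $k+\operatorname{ord}_{F_0}H$ along $D^+$. Taking its part of degree $k$ embeds the homogeneous coordinate ring of $F_0$ in the symmetric algebra of the conormal bundle of $F_V$. This embedding extends to the normalization $\mathbb C[x_0,\dots,x_d]$. So it is given by linear maps
$$\alpha_\xi:N_{F_V/V,\,\xi}\to\mathbb C^{d+1}.$$
Since $D^+$ dominates $\mathbb P^d$, we have $\operatorname{rank}\alpha_\xi\ge d-e+2\ge2$ for general $\xi$.

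Let $D^\circ\subset D^+$ be the complement of the subspaces $\mathbb P(\ker\alpha_\xi)$. Near $D^\circ$, the sheaf $\mathcal O(-kD^+)$ is generated by $R_k$ for $k\gg0$. Hence $h:\overline V\dashrightarrow X$ is a morphism there, and $h^*L=\mathcal O(-D^+)$. In other words, the function $w$ of 3.2 is a local equation of $D^+$.

Let $\ell^+$ be a general line in a general fiber of $D^+\to F_V$. It lies in $D^\circ$ and is mapped isomorphically onto a line of $\mathbb P^d$.

**5.4. Lemma.** *In case (b), and in case (a) with $d\ge3$, the curve $h(\ell^+)$ avoids $\operatorname{Sing}X$.*

*Proof.* It suffices to show that no prime divisor $\Gamma\subset D^\circ$ dominating a component of $F_V$ is mapped into $\operatorname{Sing}X$.

In case (b), blow up such a $\Gamma$. The resulting valuation $v$ has $A_V(v)=n-e+2$ and $v(w)=1$. Then (3.2.1) gives $A_X(D)\le n-d+1$, contrary to (b).

In case (a), the assertion is clear if $\operatorname{rank}\alpha_\xi\ge3$. We assume that the rank is 2 and derive a contradiction. Then $e=d$, and only finitely many of the lines $\mathbb P(\operatorname{im}\alpha_\xi)$ pass through the general point $o$. So the fiber of $D^\circ$ over $o$ is a finite union of affine spaces, each lying over a single point of $F_V$.

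Let $\sigma_o$ be the initial form of $\sigma$, a form of degree $a$ in $u'$. The functions $u'/w$ map this fiber birationally and $\mu_a$-equivariantly to $\{\sigma_o=1\}$, on which $\mu_a$ acts freely. The stabilizer of one of the affine spaces acts on it by affine maps. It thus has a fixed point, and so it is trivial. Hence $\{\sigma_o=1\}$ has $a$ components, and $\sigma_o$ is the $a$-th power of a linear form. For $\sigma'\in R_{-a}$, the ratio $\sigma'_o/\sigma_o$ is a function on $F_V$. It is therefore constant on each component, so $\sigma'_o$ is proportional to $\sigma_o$.

The sheaf $\nu^*\Omega_X$ has projective dimension at most 1 and is locally free off a finite set. Since $d\ge3$, it is reflexive. So the linear forms just found span a saturated invertible subsheaf $\mathcal O(k)\subset\nu^*\Omega_X$. The Taylor terms of order $a$ of the elements of $R_{-a}$ become forms of degree $a(k-1)$ on $\mathbb P^d$. They are not all proportional, because $\dim F_0^+>0$. Hence $k\ge2$.

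On the other hand, $dh$ maps $\mathcal O(k)|_{\ell^+}$ nontrivially to the conormal bundle $\mathcal O(-D^+)|_{\ell^+}=\mathcal O(1)$. Hence $k\le1$, a contradiction. ∎

**5.5. Lemma.** *In the cases of 5.4, $(\kappa,\operatorname{ev})$ is unramified at a general point of $\Pi$.*

*Proof.* Let $f=h|_{\ell^+}$, and let $\mathcal N$ be the cokernel of $T_{\mathbb P^d}|_{\ell^+}\to f^*T_X$. It has rank $n-d$ and degree $l-(d+1)=-e$.

On $D^\circ$, let $\mathcal K$ be the kernel of the generically surjective map from $T_{\overline V}(-\log D^+)|_{D^\circ}$ to the pull-back of $T_{\mathbb P^d}$. It is a subbundle along the general line $\ell^+$. We have
$$T_{\overline V}(-\log D^+)|_{\ell^+}=\mathcal O(1)^{\oplus(n-e+1)}\oplus\mathcal O^{\oplus(e-1)}.$$
So $\mathcal K|_{\ell^+}(-1)$ has no summand of positive degree, and its degree is at least
$$(n-e+1)-(d+1)-(n-d)=-e.$$

Extend a local section of $\mathcal K$ to a logarithmic vector field. Its image in $h^*T_X$ vanishes along $D^+$. Dividing by the equation of $D^+$ gives a well-defined map
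$$\mathcal K|_{\ell^+}(-1)\to\mathcal N.$$
This map is generically an isomorphism, because $\overline V$ is étale over $\operatorname{Bl}_{F_0}X$ at a general point of $D^+$. By comparing degrees, it is an isomorphism.

Therefore $H^0(\mathcal N(-1))=0$ and $h^0(f^*T_X(-1))=d+1$. By semicontinuity the last equality holds for a general line of $\mathbb P^d$. At such a line, the kernel of $d(\operatorname{ev})$ is the tangent space of $\Pi$, on which $d\kappa$ is injective. ∎

**5.6. Proof of Theorem 5.1.** In the cases of 5.4, Lemma 5.5 and (2.1.1) show that polynomials in $z_0$ and $\operatorname{ev}$ generate the general fiber of $\mathcal A$. So $\det\mathcal A$ has a nonzero section, and $\mu=0$ by (5.2.2).

There remains the case $d=2$. Since $h^0(\mathcal N^+)>n$, some section of $\mathcal N^+$ has a pole at $z=0$ in the coordinates of $\Omega$. Multiplied by $z$, it lifts to a logarithmic vector field on $\overline V$ along the disc. So the pole is simple and its residue is tangent to $F$. Hence $d(\operatorname{res})\ne0$ on $W$.

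The ideal of $\{\operatorname{res}=0\}$ is thus of the form $(w_1,\psi(w_2,\dots))$ in suitable coordinates on $W$. Its blow-up has a smooth chart and the chart $\{Uw_1=\psi\}$, so it is normal. The space $M$ is reduced, and (5.2.1) is finite and birational. So again $\mu=0$.

Thus (5.2.1) is an isomorphism in all cases, and
$$\Delta\times\mathcal U=\partial M=\mathbb P^{d-1}\times\{\operatorname{res}=0\}.$$
By (2.1.1), the second factor is embedded by $c_0$ alone. The function $z_0$ descends to this factor, and $c_0=\operatorname{ev}$ on $\{z_0=0\}$. Restricting to $z_0=0$ proves the theorem. ∎

## §6. The equations of $X$ and of its flip.

**6.1.** Put $B=\widetilde B\cap\{u=0\}$. It is finite over $g(E)$, so $\dim B\le b$ by 3.4. By 1.4 and 5.1, $\widetilde B$ is a complete intersection of dimension $d+b$. Hence $u$ is a regular sequence on it, and we may write
$$B\simeq\{f_1=\dots=f_r=0\}\subset(\mathbb C^{b+r}_t,0)$$
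with a regular sequence $f_1,\dots,f_r\in(t)^2$.

Over $\mathbb P^{d-1}\times B\subset\mathcal U$, the universal line is a $\mathbb P^1$-bundle with a section whose conormal bundle is $\mathcal O(1)$. Since $H^1(\mathcal O(1))=0$, this bundle is $\operatorname{Bl}_o\mathbb P^d\times B$. Its map to $X$ contracts the section to $B$. We obtain a morphism extending $\nu$,
$$\nu_B:\mathbb P^d\times B\to X.$$

**6.2. Proposition.** *$\nu_B$ is locally a regular embedding, with normal bundle $\mathcal O(-1)^{\oplus e}$.*

*Proof.* Consider the map from the space of pointed lines of $\mathbb P^d\times B$ to $\mathcal U$. Near $\Pi$, both spaces are flat over $\mathbb C^d$ via $u\circ\operatorname{ev}$. The map is an isomorphism on the fibers over $0$. So it is an isomorphism near $\Pi$.

Both spaces are complete intersections of the expected dimension. Hence their tangent and minimal obstruction spaces are computed by the cohomology of the tangent complexes of the targets. Let $\mathcal N$ be the restriction to $\mathbb P^d$ of the cone of the differential of $\nu_B$ on tangent complexes. It follows that $\mathcal N$ has no cohomology on any line through $o$.

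The pull-back of $\mathcal N(1)$ to $\operatorname{Bl}_o\mathbb P^d$ therefore comes from $\mathbb P^{d-1}$. Restricting to the exceptional section, we see that it is $\mathcal N_o\otimes\mathcal O$, where $\mathcal N_o$ is the derived fiber at $o$. Thus $\mathcal N\simeq\mathcal N_o\otimes\mathcal O(-1)$.

At $o$, the map $\nu_B$ embeds a complete intersection with codimension $e$ in a manifold. So $\mathcal N\simeq\mathcal O(-1)^{\oplus e}$, placed in degree 0. Hence the cotangent complex of $\nu_B$ is a vector bundle in degree $-1$, which means that $\nu_B$ is locally a regular embedding. The normal bundle is $\mathcal O(-1)^{\oplus e}$ on all of $\mathbb P^d\times B$, because this bundle is rigid. ∎

Let $\widetilde X\to X$ be a local analytic isomorphism through which $\nu_B$ factors as a closed embedding, with ideal $I$. Then $I^j/I^{j+1}=S^j(\mathcal O(1)^{\oplus e})$, and no twist of this sheaf has $H^1$. So the following sections lift to the formal completion of $\widetilde X$:

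- the coordinates $x_0,\dots,x_d$ of $\mathbb P^d$, as sections of $L$;
- a basis $y_1,\dots,y_e$ of $(I/I^2)\otimes L^{-1}$, as sections of $I\otimes L^{-1}$;
- the coordinates $t$ of $B$, as functions.

The common zero set of $y$ and $t$ is $\mathbb P^d$.

**6.3. Proposition.** *$\nu$ is an isomorphism from $\mathbb P^d$ onto $F$.*

*Proof.* The map $\nu$ is unramified and $F$ is connected. So it suffices to show that no other component of the inverse image of $F$ in $\widetilde X$ meets $\mathbb P^d$.

Suppose that one does. By 3.4 and the connectedness theorem, some such component meets $\mathbb P^d$ in dimension $d-1\ge1$. Its normalization $F'$ is étale over the normalization of a component of $F$, which is a projective space. Moreover $F'$ contains a compact curve $\Gamma$ lying over $\mathbb P^d\subset\widetilde X$.

Pull $y$ and $t$ back to the completion of $F'$ along $\Gamma$. They vanish on $\Gamma$. If one of them were not identically zero, its Taylor term of lowest order would be a nonzero section of
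$$(S^j\Omega_{F'}\otimes L^{-k})|_\Gamma,\qquad j\ge1,\quad k\in\{0,1\}.$$
This is impossible, since the dual bundle is ample. So $y$ and $t$ vanish identically, and $F'$ maps into $\mathbb P^d$, a contradiction. ∎

**6.4. Proof of the Main Theorem.** By 6.3 we may take $\widetilde X=X$ near $F$. By the theorem on formal functions, the lifts $x,y,t$ can be chosen holomorphic. They define a closed embedding $X\to S\times\mathbb C^{b+r}$ near $F$, because they embed $\mathbb P^d\times B$ and the $y_j$ generate $I$.

The function $f_i(t)$ lies in $H^0(I)$. The module $H^0(I^j/I^{j+1})$ is generated over $\mathbb C\{t\}$ by the monomials of degree $j$ in the products $x_py_q$. By successive approximation, $f_i(t)$ is on $X$ a formal series in the ideal $(x_py_q)$. Since $\mathcal O^{\rm an}_{Y,Q}$ is finite over $\mathbb C\{x_py_q,t\}$, the series can be chosen convergent.

We get equations $G_i$ which vanish on $X$ and satisfy $G_i|_{y=0}=f_i$. The $(y)$-adic graded algebra of $\{G=0\}$ is a quotient of $\operatorname{Sym}(\mathcal O(1)^{\oplus e})$ on $\mathbb P^d\times B$. It surjects onto the graded algebra of $X$, which is all of $\operatorname{Sym}(\mathcal O(1)^{\oplus e})$. Hence $X=\{G=0\}$.

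Now consider $\{G=0\}\subset S^+\times\mathbb C^{b+r}$. It is isomorphic to $X\setminus(\mathbb P^d\times B)$ outside $\mathbb P^{e-1}\times B$, which has dimension $n-d-1$. So it is a normal complete intersection, small over $Y$. By adjunction its canonical bundle is $\mathcal O(l)$, which is relatively ample. Hence it is the flip.

Suppose that $r\ge1$. The singular points of $X$ on $F$ are those where the $r\times e$ matrix of linear forms
$$\big(\partial G_i/\partial y_j\big)(x,0,0)$$
has rank less than $r$. This locus is nonempty, and its dimension is at least
$$\min\{d,\ d-(e-r+1)\}=\min\{d,\ l+r-2\}.$$
This proves (1).

If the locus is finite, then $l=r=1$ and $e=d$, and the $d$ linear forms are independent. We may take them to be $x_1,\dots,x_d$. Then
$$G_1=\sum_{j=1}^d(x_j+h_j)\,y_j+f(t),$$
where the $h_j$ are sections of $\mathcal O(1)$ vanishing on $\mathbb P^d\times\{0\}$. Replacing $x_j$ by $x_j+h_j$ gives the equation in (2). The flip is smooth because $\partial G_1/\partial x_j=y_j$, and $y\ne0$ on $S^+$. ∎

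**6.5. Proof of Corollary 0.7.** Take $L=-K_X$. At any point of $g(E)$ we have $d=e\ge n/2\ge\dim F$, so 0.3 and 0.4 hold. The Main Theorem gives $\dim F=d$. Hence $n=2d$ and $b=0$.

If $X$ is singular on $F$, then $f$ is a function of one variable, so $f=t^m$ in a suitable coordinate. If $X$ is smooth along $F$, then $X\simeq S$, which is the case $m=1$. The integer $m$ is unique, since $m-1$ is the Milnor number. ∎

**6.6. Examples.** (1) Let $d\ge2$, and let $f$ have an isolated critical point at $0$ with $f(0)=0$. Then the hypersurface in 0.6 (2) has one singular point, of embedding codimension 1 and with $\operatorname{mld}=n-1$. So it satisfies (A-2)(a), and every such $f$ occurs.

(2) Let $d\ge4$ and $3\le e\le d$, and consider
$$\{x_1y_1+x_2y_2+x_3y_3+t^2=0\}\subset S\times\mathbb C.$$
Its singular locus meets $F$ in $\mathbb P^{d-3}$, where the mld is $5+(e-3)=n-d+2$. So it satisfies (A-2)(b), and the Main Theorem does cover non-isolated singularities.
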